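\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Lie}{\mathcal L}

\begin{document}

\title[Parameter Rigid Flows on 3-Manifolds]
{An Elementary Classification of Parameter Rigid Flows on Orientable 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A nonsingular vector field $X$ on a closed manifold is parameter rigid when every smooth function differs by a constant from the derivative along $X$ of a smooth function. Forni, Kocsard and Matsumoto showed that on orientable 3-manifolds the only examples are the linear flows on the torus with badly approximable slope. Their proofs depend on the Weinstein conjecture, and through it on Seiberg--Witten theory. We give a short self-contained proof, in which the Lefschetz fixed point formula takes the place of the Weinstein conjecture.
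\end{abstract}

\maketitle

\section{Introduction}

All objects in this paper are of class $C^\infty$, and closed manifolds are connected. We denote by $\varphi^t$ the flow of a nonsingular vector field $X$ on a closed manifold $M$.

\begin{definition}\label{def}
We say that $\varphi^t$ is {\em parameter rigid} if each function $f$ on $M$ can be written as $f=X(g)+c$, with $g$ a function and $c$ a constant.
\end{definition}

A vector $v\in\R^3$ is {\em badly approximable}, or Diophantine, if there are $c,N>0$ such that $|k\cdot v|\ge c|k|^{-N}$ for all nonzero $k\in\Z^3$. The following is the three-dimensional case of a conjecture of Katok \cite{K}.

\begin{theorem}\label{main}
Let $M$ be a closed orientable 3-manifold. Every parameter rigid flow on $M$ is smoothly conjugate to the linear flow on the 3-torus generated by a badly approximable vector.
\end{theorem}

This was proved by Forni \cite{Fo}, Kocsard \cite{Ko} and Matsumoto \cite{M}. In each proof the hardest case is that of a Reeb flow on a rational homology sphere, and it is settled by quoting Taubes' solution of the Weinstein conjecture \cite{T1}. Taubes' theorem on uniquely ergodic flows \cite{T2} would also serve, but it too rests on Seiberg--Witten Floer homology. Both Forni \cite{Fo} and Kocsard \cite[\S5.1.1]{Ko2} asked for a softer argument.

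We give one here. Perturb the Reeb flow so that it acquires a closed orbit, and let $T$ be the shortest period of the perturbed flow. An orbit of period $T$ bounds a cross section. In the simplest situation this section has first Betti number about $T^2$ and return time about $1/T$. The Lefschetz formula then produces a closed orbit of period at most about $T/2$, which is absurd. The other cases are also proved in full, so the theorems of \cite{LS} and \cite{FF} quoted in \cite{M} are not needed. We use only textbook topology and the basic theory of elliptic operators.

Several ingredients have earlier sources. Section 2 is essentially standard, fact (4) there being the idea of \cite{RH}. The division into cases and the reduction to ${\rm SL}(2,\R)$ follow \cite{Fo,M}, and Case 1 shortens arguments of \cite{LS,Fo,Ko}. Lemma \ref{close} is the easy Lipschitz version of Pugh's closing lemma \cite{P}. The construction of cross sections from positive linking comes from Fried \cite{Fr} and Ghys \cite{G}, and it is applied to equidistributed orbits in \cite{CDHR}. The work closest to Lemma \ref{betti} is that of Dehornoy and Rechtman \cite{DR}, who show that for right-handed flows the genus of long orbits grows quadratically, at a rate given by the helicity. Lemma \ref{lef} is a period bound of the kind initiated by Fuller \cite{Fu}; see also \cite{C}. What appears to be new is to play these estimates against the choice of a shortest orbit.

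Our method does not prove the Weinstein conjecture, since it needs the unique ergodicity of the flow.

\section{Basic properties of parameter rigid flows}

Let $X$ generate a parameter rigid flow on a closed oriented manifold $M$. We record five facts.

\medskip\noindent
(1) {\em There is an invariant volume form $\Omega$ of total mass $1$, and the constant in Definition \ref{def} is $c=\int_Mf\Omega$.}

\smallskip
Take a volume form $\Omega_0$ and write $\Lie_X\Omega_0=(X(g)+c)\Omega_0$. Then $\Omega=e^{-g}\Omega_0$ satisfies $\Lie_X\Omega=c\Omega$, and Stokes' theorem gives $c=0$. Rescale $\Omega$ to have mass $1$. The second claim follows by integration.

\medskip\noindent
(2) {\em If vector fields $X_n$ converge uniformly to $X$, and $\mu_n$ is a probability measure invariant by $X_n$, then $\mu_n\to\Omega$ weakly.}

\smallskip
For $f=X(g)+c$ we have $\int f\,d\mu_n-c=\int(X-X_n)(g)\,d\mu_n\to0$.

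In particular $\Omega$ is the only invariant probability measure of $X$. Every nonempty closed invariant set carries such a measure, so every forward orbit is dense. Thus invariant functions are constant, and there is no closed orbit if $\dim M>1$.

\medskip\noindent
(3) {\em $X$ is a bijection of the space $C_0^\infty$ of complex functions with integral zero.}

\smallskip
It is surjective by (1) and injective by (2).

\medskip\noindent
(4) {\em After adding an exact form to a 1-form $\alpha$, we may assume that $\alpha(X)$ is constant.}

\smallskip
Write $\alpha(X)=X(g)+c$ and subtract $dg$.

\medskip\noindent
(5) {\em If $[X,V]$ preserves $\Omega$, then so does the vector field $V$.}

\smallskip
We have $X({\rm div}\,V)={\rm div}[X,V]=0$. So ${\rm div}\,V$ is a constant, and its integral is zero.

\section{Proof of Theorem \ref{main}}

From now on $\dim M=3$. We shall twice combine the Lefschetz formula with the following identity of formal power series, valid for any square matrix $A$:
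\begin{equation}\label{zeta}
\det(I-zA)=\exp\Bigl(-\sum_{k\ge1}{\rm tr}(A^k)\,z^k/k\Bigr).
\end{equation}

\bigskip\noindent
{\bf Case 1}. $H^1(M;\R)\ne0$.

\smallskip
Take a closed 1-form with group of periods $\Z$, and make its value on $X$ constant by (4). The constant is nonzero because orbits are dense, and we rescale $X$ to make it $1$. Integrating the form gives a fibration $M\to\R/\Z$ with connected fiber $\Sigma$. The flow is the suspension, with return time $1$, of $F=\varphi^1|_\Sigma$. This map is minimal and preserves the area form $\iota_X\Omega|_\Sigma$. Moreover every function $h$ on $\Sigma$ has the form
\begin{equation}\label{disc}
h=g\circ F-g+c.
\end{equation}
To see this, apply Definition \ref{def} to $f(\varphi^t(z))=\psi(t)h(z)$, where $\psi$ is supported in $(0,1)$ and has integral $1$, and integrate over $0\le t\le1$.

Let $A$ be the action of $F$ on $H^1(\Sigma;\Z)$. As $F$ has no periodic point, ${\rm tr}(A^k)=2$ for all $k\ge1$, and so $\det(I-zA)=(1-z)^2$. Since $A$ is invertible, $\Sigma$ is a torus and $A$ is unipotent. Hence there are an integer $m$ and maps $x,y:\Sigma\to\R/\Z$, representing a basis of $H^1(\Sigma;\Z)$, such that $x\circ F-x$ and $y\circ F-y-mx$ lift to real functions. Correcting first $x$ and then $y$ by means of \eqref{disc}, we get
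$$
x\circ F=x+v_1,\qquad y\circ F=y+mx+v_2
$$
with constants $v_1,v_2$. The form $dx\wedge dy$ is invariant and has integral $\pm1$, so it is a nonzero constant multiple of the area form. Therefore $(x,y)$ is a diffeomorphism onto $\R^2/\Z^2$.

Suppose $m\ne0$, and put $h=e^{2\pi iy}$. The functions $h\circ F^j$ are orthonormal, so $\sum_{j=0}^{n-1}h\circ F^j$ has $L^2$ norm $\sqrt n$. But $h$ has integral zero, so these sums are bounded by \eqref{disc}. Thus $m=0$, and the flow is conjugate to the linear flow generated by $v=(v_1,v_2,1)$.

By minimality $k\cdot v\ne0$ for all nonzero $k\in\Z^3$. If $v$ were not badly approximable, there would be distinct $k_j\in\Z^3$ with $0<|k_j\cdot v|\le|k_j|^{-j}$. The function $f(p)=\sum_j(k_j\cdot v)e^{2\pi ik_j\cdot p}$ would be smooth, while a solution $g$ of $f=X(g)+c$ would have infinitely many Fourier coefficients equal to $1/(2\pi i)$. This is impossible, and the theorem holds in Case 1.

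\bigskip\noindent
{\bf Case 2}. $H^1(M;\R)=0$.

\smallskip
We must derive a contradiction. By Poincar\'e duality $H^2(M;\R)=0$, so $\iota_X\Omega=du$ for a 1-form $u$. By (4) we may suppose that $u(X)$ is constant.

\bigskip\noindent
{\bf Case 2.1}. $u(X)\ne0$.

\smallskip
Rescaling $X$ and $u$, and reversing the orientation and the sign of $\Omega$ if necessary, we arrange that $u(X)=1$.

\begin{lemma}\label{close}
There are vector fields $X_n$, bounded in the $C^1$ norm and converging uniformly to $X$, each of which has a closed orbit.
\end{lemma}

\begin{proof}
Fix a flow box $D\times[0,s_0]$, where $D\subset\C$ is the closed unit disk and $X=\partial/\partial s$. Let $0<\epsilon<1/11$. Follow the orbit of $(0,0)$ until it returns to a point $(z,0)$ with $|z|<\epsilon$. Let $S\subset D$ be the finite set of points at which this arc, ends included, meets $D\times\{0\}$.

Choose distinct $z_1,z_2\in S$ minimizing $|z_0|+10\ell$, where $z_0=(z_1+z_2)/2$ and $\ell=|z_1-z_2|$. The minimum is less than $11\epsilon$, so the closed disk $B$ with center $z_0$ and radius $3\ell/4$ lies in the interior of $D$. It contains no third point of $S$. For by the parallelogram law such a point would be within $\sqrt{13}\,\ell/4<0.91\ell$ of $z_1$ or $z_2$, and would form with it a pair of value at most $|z_0|+0.75\ell+9.1\ell$.

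Say $z_1$ is visited before $z_2$. Add to $X$ the horizontal vector field
$$
\psi(s)\,\xi(|z-z_0|/\ell)\,(z_1-z_2).
$$
Here $\psi$ is a fixed nonnegative function supported in $(0,s_0)$ with integral $1$, and $\xi$ is a fixed function equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. The added field is $O(\epsilon)$, and its first derivatives are $O(1)$. The new orbit of $(z_2,0)$ leaves the box at $(z_1,s_0)$. It then follows the old orbit back to $(z_2,0)$, since the intermediate passages through the box avoid $B$. Let $\epsilon\to0$.
\end{proof}

The field $X_n$ is nonsingular for large $n$, so by compactness it has a {\em shortest} closed orbit $\gamma$. Let $T$ be the period of $\gamma$, and $\mu_n$ the invariant probability measure on $\gamma$. We mostly omit the index $n$. The letter $C$ denotes various constants independent of $n$, and $o(1)$ refers to $n\to\infty$.

Fix a Riemannian metric with $|X|<1$. By (2), if $\delta=\delta_n$ tends to zero slowly enough, then
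\begin{equation}\label{ball}
\text{$\gamma$ spends time at most $C\delta^3T$ in any ball of radius $2\delta$.}
\end{equation}
Taking a ball centered on $\gamma$, we get $\min(\delta,T)\le C\delta^3T$. Hence $T\to\infty$.

Let $E=X^\perp$, oriented by $\iota_X\Omega$. The curvature of a metric connection on $E$ is an exact 2-form, because $H^2(M;\R)=0$. Changing the connection by a primitive of this form, we make it flat. Parallel orthonormal frames then give local fiber coordinates $w\in\C$, and
$$
\beta=\frac1{2\pi}\,d\arg w
$$
is a well defined closed 1-form on the complement of the zero section of $E$.

On $N=E|_\gamma$ we use local coordinates $(t,w)$, where $t$ is the time along $\gamma$. Define $\Phi:N\to M$ by $\Phi(t,w)=\exp_{\gamma(t)}w$. Since $X_n$ is $C^1$ bounded, the first and second derivatives of $\Phi$ are bounded by $C$ on $|w|\le1$. Along $w=0$, the differential $D\Phi$ sends $\partial_t$ to $X_n$ and the fiber isometrically onto $E$. By the inverse function theorem there is $\delta_0>0$, independent of $n$, such that on each piece $\{|t-t_0|\le\delta_0,\ |w|\le\delta_0\}$ the map $\Phi$ is an orientation preserving embedding with $\|(D\Phi)^{-1}\|\le C$. This has two consequences.

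First, $\Phi^*X_n$ has bounded first derivatives and equals $\partial_t$ along $w=0$. Its $w$-component is therefore $O(|w|)$, and
\begin{equation}\label{twist}
|\beta(\Phi^*X_n)|\le C\quad\text{for } 0<|w|\le\delta_0.
\end{equation}
Second, let $(t_j,w_j)$ be the preimages of a point $x\in M$ with $|w_j|\le\delta$. The $t_j$ are at least $\delta_0$ apart. So the arcs $|t-t_j|\le\delta$ of $\gamma$ are disjoint, and they lie within $2\delta$ of $x$. By \eqref{ball},
\begin{equation}\label{count}
\text{each point of $M$ has at most $C\delta^2T$ preimages with $|w|\le\delta$.}
\end{equation}

For each $n$, the map $\Phi$ embeds a sufficiently thin tube around the zero section. We use it to regard $t$, $w$ and $\beta$ as defined near $\gamma$ in $M$.

\begin{lemma}\label{form}
There is a closed 1-form $\theta$ on $M\setminus\gamma$ such that $\theta-\beta$ extends smoothly across $\gamma$, and $\theta(X_n)=(1+o(1))T$ uniformly on $M\setminus\gamma$.
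\end{lemma}

\begin{proof}
Let $\rho=\rho_0(|w|/\delta)$, where $\rho_0$ is a fixed nonincreasing function, equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. The closed 2-form $\nu=-d\rho\wedge\beta$ is smooth on $N$ and has no $dt$ term. It is bounded by $C\delta^{-2}$, and it restricts to a probability measure on each fiber. Push forward by the local diffeomorphism $\Phi$, that is, sum over preimages:
$$
\kappa=\Phi_*(\rho\beta),\qquad \tau=\Phi_*\nu.
$$
Then $\tau$ is a smooth closed 2-form on $M$, and $d\kappa=-\tau$ on $M\setminus\gamma$. Near $\gamma$, one preimage contributes $\beta$ to $\kappa$ and the others contribute smooth forms. From \eqref{twist} and \eqref{count} we obtain
$$
|\kappa(X_n)|\le C\delta^2T,\qquad |\tau|\le CT.
$$
For any fixed 1-form $\alpha$ on $M$, fact (2) gives
\begin{align*}
\frac1T\int_M\alpha\wedge\tau&=\frac1T\int_N\Phi^*\alpha\wedge\nu
=\int\alpha(X_n)\,d\mu_n+O(\delta)\\
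&\longrightarrow\int_M\alpha(X)\,\Omega=\int_M\alpha\wedge du.
\end{align*}
Thus the closed forms $\tau/T-du$ are uniformly bounded and tend weakly to zero in $L^4$.

The Hodge Laplacian $\Delta$ is invertible on 2-forms, since $H^2(M;\R)=0$. Put $\sigma=d^*\Delta^{-1}(\tau/T-du)$, so that $d\sigma=\tau/T-du$. The operator $d^*\Delta^{-1}$ is bounded from $L^4$ to $W^{1,4}$, and $W^{1,4}$ embeds compactly in $C^0$. Hence $\sigma\to0$ uniformly. As $u(X_n)\to1$ uniformly, the form
$$
\theta=\kappa+T(u+\sigma)
$$
has the required properties.
\end{proof}

Blow up $M$ along $\gamma$, by writing $w=re^{i\vartheta}$ and allowing $r=0$. We get a compact manifold $\hat M$ bounded by a torus, and a projection $\pi:\hat M\to M$. The forms $\theta$ and $\beta$ extend smoothly to the boundary. Being tangent to $\gamma$, the field $X_n$ lifts to a smooth field $\hat X$ tangent to the boundary. By continuity the estimates
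\begin{equation}\label{est}
\theta(\hat X)=(1+o(1))T,\qquad |\beta(\hat X)|\le C
\end{equation}
remain valid on $\partial\hat M$.

As $M$ is a rational homology sphere, $H_1(\hat M;\mathbb Q)$ is one dimensional, generated by a meridian of $\gamma$. The period of $\theta$ on a meridian is $1$, so its group of periods is $q^{-1}\Z$ for an integer $q\ge1$. By \eqref{est}, integrating $\theta$ gives a fibration $\hat M\to\R/q^{-1}\Z$ with fibers transverse to $\hat X$. A fiber $\Sigma$ is a compact orientable surface with boundary. It is connected because the fibration is surjective on fundamental groups. The first return map $F:\Sigma\to\Sigma$ preserves the orientation, its mapping torus is $\hat M$, and
\begin{equation}\label{return}
\text{every return time equals }\ \frac{1+o(1)}{qT}.
\end{equation}
Let $b=1-\chi(\Sigma)$ be the first Betti number of $\Sigma$.

\begin{lemma}\label{betti}
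We have $b\le(1+o(1))\,qT^2$.
\end{lemma}

\begin{proof}
Take a vector field on $\Sigma$ with isolated zeros that points inward along $\partial\Sigma$. Apply $D\pi$ and project to $E$ along $X_n$, obtaining a section $s$ of $\pi^*E$ over $\Sigma$. Over the interior this operation is a bundle isomorphism $T\Sigma\to\pi^*E$. At a boundary point it kills $\partial_t$ and $\partial_\vartheta$, and sends $\partial_r$ to $e^{i\vartheta}$. So along $\partial\Sigma$ the section $s$ is a positive multiple of $e^{i\vartheta}$, and $s^*\beta=\beta$ there. The Poincar\'e--Hopf theorem and Stokes' theorem for the closed form $s^*\beta$ now give
$$
\chi(\Sigma)=\pm\int_{\partial\Sigma}\beta.
$$

Since $\theta-\beta$ is smooth across $\gamma$, its restriction to $\partial\hat M$ has the form $h(t)\,dt$. Evaluating on $\hat X$ and using \eqref{est}, we find $h=(1+o(1))T$. On each meridian of $\partial\hat M$ we have $\theta=\beta$, so the meridian meets $\partial\Sigma$ transversely in exactly $q$ points. Thus $\partial\Sigma$ is a $q$-fold cover of $\gamma$. Finally $\theta$ vanishes on $T\Sigma$, and therefore
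$$
|\chi(\Sigma)|=\Bigl|\int_{\partial\Sigma}h\,dt\Bigr|\le q\int_0^T|h|\,dt=(1+o(1))\,qT^2.
$$
As $qT^2\to\infty$, the same bound holds for $b$.
\end{proof}

\begin{lemma}\label{lef}
For some $k$ with $1\le k\le b/2+2$, the map $F^k$ has a fixed point.
\end{lemma}

\begin{proof}
Let $A$ be the action of $F$ on $H_1(\Sigma;\R)$, and write $P(z)=\det(I-zA)=\sum_jp_jz^j$. The boundary circles span the radical of the intersection form. The map $A$ has finite order on this radical and is symplectic on the quotient. Its eigenvalues, counted with multiplicity, are therefore symmetric under $\lambda\mapsto1/\lambda$. This means that $p_{b-j}=\varepsilon p_j$ for a fixed sign $\varepsilon$.

If the lemma fails, the Lefschetz formula gives ${\rm tr}(A^k)=1$ for $1\le k\le b/2+2$. By \eqref{zeta}, $p_0=1$, $p_1=-1$, and $p_j=0$ for $2\le j\le b/2+2$. Hence $P(z)=1-z$ if $b\le3$, while for $b\ge4$ the symmetry yields
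$$
P(z)=1-z+\varepsilon(z^b-z^{b-1}).
$$
In both cases $P(1)=0$. The mapping torus $\hat M$ then has first Betti number $1+\dim\ker(A-I)\ge2$, whereas we know it to be $1$.
\end{proof}

Project by $\pi$ the orbit of the fixed point of Lemma \ref{lef}, whether or not it lies on the boundary. We obtain a closed orbit of $X_n$. By \eqref{return} and Lemma \ref{betti}, its period is at most
$$
\Bigl(\frac b2+2\Bigr)\frac{1+o(1)}{qT}\le\Bigl(\frac12+o(1)\Bigr)T.
$$
For large $n$ this contradicts the choice of $\gamma$ as a shortest closed orbit.

\bigskip\noindent
{\bf Case 2.2}. $u(X)=0$.

\smallskip
We first complete $X$ to a triple with the commutation relations of $\mathfrak{sl}(2,\R)$. We have $\Lie_Xu=0$, so the zero set of $u$ is invariant. Since $du\ne0$, this set is empty.

Because $u(X)=0$, there is a vector field $Y$ with $\iota_Y\iota_X\Omega=u$. Differentiating along $X$ shows that $[X,Y]$ is a function times $X$. After adding a suitable field $gX$ to $Y$, this function is constant, and then $Y$ preserves $\Omega$ by (5). Now
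$$
\iota_{[Y,X]}\Omega=\Lie_Ydu=d\iota_Ydu=du=\iota_X\Omega,
$$
that is, $[Y,X]=X$.

Next choose $Z$ with $u(Z)=1$, so that $\Omega(X,Y,Z)=1$. As $u([X,Z])=0$, we can write $[X,Z]=f_1X+f_2Y$. For any functions $g,h$ we have
$$
[X,Z+gY+hX]=(f_1-g+X(h))X+(f_2+X(g))Y.
$$
Choose $g$ so that $f_2+X(g)$ is a constant $c$ and $f_1-g$ has integral zero. Then choose $h$ to cancel the first term. So we may assume that $[X,Z]=cY$, and $Z$ preserves $\Omega$ by (5). If $c$ were zero, the nowhere vanishing 1-form $\iota_Z\iota_X\Omega$ would be closed, hence exact, which cannot happen on a closed manifold. Rescaling $Z$, we get $[X,Z]=2Y$.

Differentiating the constant $\Omega(X,Y,Z)$ along $Y$ and along $Z$ gives $[Y,Z]=-Z+f_3X$ for a function $f_3$. The Jacobi identity gives $X(f_3)=0$, so $f_3$ is constant. Replacing $Z$ by $Z-f_3X/2$, we have three fields which frame $M$, preserve $\Omega$, and satisfy
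$$
[Y,X]=X,\qquad [Y,Z]=-Z,\qquad [X,Z]=2Y.
$$

These are the relations of a horocycle flow, which is known not to be parameter rigid \cite{GW,FF}. Here is a direct proof. The Casimir operator $Q=Y^2-Y+XZ$ commutes with $X$, $Y$ and $Z$. Put $K=X-Z$. The operator
$$
2Q+K^2=X^2+2Y^2+Z^2
$$
is elliptic and symmetric, and commutes with $K$. An eigenspace for a nonzero eigenvalue is a finite dimensional subspace of $C_0^\infty$, so it contains an eigenvector $f\ne0$ of $K$. Then $Kf=\mu f$ and $Qf=\lambda f$ for some $\lambda,\mu\in\C$. Eliminating $Zf$, we obtain
$$
(Y-a_1)(Y-a_2)f=\mu Xf-X^2f,
$$
where $a_1,a_2$ are the roots of $a^2-a-\lambda$.

By (3) we may define $h_k=X^{-k}f\in C_0^\infty$ for $k\ge0$. Since $YX^k=X^k(Y+k)$ and $X$ is injective on $C_0^\infty$, we have for $k\ge2$
\begin{equation}\label{rec}
(Y+k-a_1)(Y+k-a_2)h_k=\mu h_{k-1}-h_{k-2}.
\end{equation}
Both $X$ and $Y$ are skew-symmetric for the inner product of $L^2(\Omega)$. For $Y$ this gives $\|(Y+a)h\|\ge|{\rm Re}\,a|\,\|h\|$ for all $a\in\C$ and $h\in C_0^\infty$. For $X$ it gives
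$$
\|h_k\|^2=-\langle h_{k+1},h_{k-1}\rangle\le\|h_{k+1}\|\,\|h_{k-1}\|,
$$
so that $\|h_{k-1}\|/\|h_k\|\le R:=\|h_0\|/\|h_1\|$ for all $k\ge1$. Taking norms in \eqref{rec}, we conclude that
$$
(k-|a_1|)(k-|a_2|)\le|\mu|R+R^2
$$
for all large $k$, which is false. Hence Case 2 does not occur, and Theorem \ref{main} is proved.

\end{document}
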